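\documentclass[11pt,oneside,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage{palatino}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bu}{\bm{u}}
\newcommand{\be}{\bm{e}}
\newcommand{\bh}{\bm{h}}
\newcommand{\bp}{\bm{p}}
\newcommand{\bq}{\bm{q}}
\newcommand{\bxi}{\bm{\xi}}

\begin{document}

\title{A Short Proof of the $1/n$ Rate for Estimating Preferences from Response Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Echenique, Fallah, and Jordan that averaged stochastic gradient descent estimates a linear Drift Diffusion Model (DDM) at rate $1/n$. The proof uses neither the distribution of the response time nor any convergence theorem from stochastic optimization. It keeps the original step size and hypotheses, and halves the dimension-dependent term of the bound. The same argument yields their generalization bound for nonlinear drifts, and a $1/n$ rate for the DDM with a random starting point.
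\end{abstract}

\section{Introduction}

A choice tells the analyst which of two alternatives an agent prefers. The time that the agent takes says something about the strength of that preference, because easy decisions tend to be quick. The Drift Diffusion Model (DDM) makes this precise: a Brownian motion, whose drift is the utility difference, runs until it reaches one of two boundaries. \citet{EFJ}, henceforth EFJ, show that when utility is linear, one pass of averaged stochastic gradient descent over $n$ choices and response times estimates the drift with mean squared error of order $1/n$, however badly conditioned the attributes may be. This is their Theorem~1, and our purpose is to prove it simply.

The existing proof has two layers. The first describes the distributions in the model. Girsanov's theorem gives the joint density of choice and response time, and with it their independence. The density gives a Laplace transform, the transform is differentiated twice, and the result enters an identity and an inequality between hyperbolic functions. The second layer is the least-squares theorem of \citet{BM}, which is quoted and which supplies the rate. Our proof needs neither layer.

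The idea is as follows. Put the boundaries at $\pm1$, and let $v$ be the drift, $z$ the choice, and $t$ the response time. The residual $z-vt$ is the value of the underlying Brownian motion at the moment of decision, so Wald's identities give its mean and variance. Moreover, an agent who is still undecided will decide within the next unit of time with probability at least $1/4$, whatever the drift. This implies $\E[t^2]\le 8\,\E[t]$. At EFJ's step size, that is exactly what is needed for one gradient step to satisfy the contraction inequality \eqref{eq:contraction} below. We apply the inequality to the initial error and to a test vector, and the rate follows by summing a geometric series.

The complete proof consists of Proposition~\ref{prop:averaging}, Lemma~\ref{lem:ddm}, and the substitution that joins them in Section~\ref{sec:proof-linear}. Its only external inputs are Wald's identities and optional stopping for a bounded martingale. Two further results follow at little cost, and are not used in that proof. One is EFJ's second theorem, on nonlinear drifts (Section~\ref{sec:nonlinear}). The other is a rate for the extended DDM, for which EFJ give none (Section~\ref{sec:extended}).

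\paragraph{Related Literature.}
Apart from EFJ, the two papers closest to ours are \citet{BM} and \citet{Jain}. Up to constants, Proposition~\ref{prop:averaging} is the theorem of Bach and Moulines, and we claim no novelty for its statement. The separation of the initial error from the noise, and the telescoping argument for the former, appear in their proof. They treat the noise through an expansion in powers of the step size.

\citet{Jain} give a shorter analysis for a positive definite Hessian. They construct the stationary covariance of the iterates, bound it by a multiple of the identity by inverting an operator on matrices (their Lemma~5), and sum the autocovariances (their Lemma~4). \citet[Lemma~7]{Ge} propagate a covariance bound of this kind by induction, and \citet{Meterez} simplify the analysis for Gaussian covariates by working in the eigenbasis of the Hessian. Our treatment of the noise is a scalar version of these ideas. Moving the random matrix onto a test vector lets the inequality that controls the initial error control the noise as well. No stationary covariance, operator on matrices, or lower bound on the eigenvalues is then required.

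On the side of the DDM, our tools are classical. The identities for stopped sums and the exponential martingale go back to \citet{Wald}, and the argument for a geometric tail to \citet{Stein}; see \citet{Srivastava} for martingale methods in the DDM. Our observation is that these tools suffice for EFJ's theorem, constants included, so that the second moment of the response time never has to be computed.

Other estimators that use response times are studied by \citet{Li} and \citet{Sawarni}. In subsequent work, \citet{EFHJ} obtain consistent estimators for heterogeneous agents and an unknown boundary.

\section{Problem Formulation}

An agent faces a pair of alternatives $(\bx,\by)\in\mathcal X\times\mathcal Y\subseteq\mathbb R^d\times\mathbb R^d$, drawn from a distribution $\mu$. We write $\bu:=\bx-\by$, and assume that $\|\bu\|\le D$ on $\mathcal X\times\mathcal Y$ for some $D>0$. Evidence accumulates according to
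\begin{equation}\label{eq:ddm}
W_s=B_s+v(\bx,\by;\bw^*)\,s,\qquad s\ge0,
\end{equation}
where $B$ is a standard Brownian motion independent of the pair, and $\bw^*\in\mathcal W$ is the unknown preference parameter. Given a boundary $b>0$, the response time and the choice are
\[
t:=\inf\{s\ge0:|W_s|=b\},\qquad z:=W_t/b\in\{-1,1\}.
\]
The data are the first $n$ terms of a sequence $(\bx_i,\by_i,z_i,t_i)_{i\ge1}$ of independent copies of $(\bx,\by,z,t)$. EFJ estimate $\bw^*$ using the loss
\begin{equation}\label{eq:loss}
\ell(\bw):=\frac{t}{2b^2}\,v(\bx,\by;\bw)^2-\frac zb\,v(\bx,\by;\bw).
\end{equation}
Its expectation is denoted by $\cL(\bw)$, and its sample average by $\hat\cL(\bw)$.

For a positive semidefinite matrix $M$, let $\|\bh\|_M^2:=\bh^\top M\bh$. The symbol $\preceq$ denotes the semidefinite order. A bar denotes an average over the indices $0,\dots,n$, as in $\bar\be:=\frac1{n+1}\sum_{i=0}^n\be_i$.

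\section{Learning by Averaging}\label{sec:averaging}

When the drift is linear, the estimation error of gradient descent follows a linear recursion with random coefficients. We first study such recursions in general.

\begin{assumption}\label{ass:moments}
The pairs $(A_i,\bxi_i)_{i\ge1}$ are independent copies of a square-integrable pair $(A,\bxi)$, where $A$ is a symmetric $d\times d$ matrix and $\bxi\in\mathbb R^d$. With $H:=\E[A]$, and for some $\lambda,\sigma>0$,
\[
\E[\bxi]=0,\qquad \E[\bxi\bxi^\top]\preceq\sigma^2H,\qquad \lambda\,\E[A^2]\preceq H.
\]
\end{assumption}

Note that $A$ and $\bxi$ may be dependent, and that $H\succeq0$ may be singular.

\begin{proposition}\label{prop:averaging}
Under Assumption~\ref{ass:moments}, fix $\be_0\in\mathbb R^d$ and let $\be_i=(I-\lambda A_i)\be_{i-1}+\lambda\bxi_i$. Then
\[
\E\|\bar\be\|_H^2\le\frac1{n+1}\left(4\sigma^2d+\frac2\lambda\|\be_0\|^2\right).
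\]
\end{proposition}

\begin{proof}
Expanding the square and using $\lambda\E[A^2]\preceq H$ gives, for every fixed $\bh\in\mathbb R^d$,
\begin{equation}\label{eq:contraction}
\E\|(I-\lambda A)\bh\|^2\le\|\bh\|^2-\lambda\|\bh\|_H^2.
\end{equation}
Let $\bq_i$ follow the same recursion as $\be_i$, but from $\bq_0=0$. Then $\E[\bq_i]=0$, and the difference $\bp_i:=\be_i-\bq_i$ satisfies $\bp_i=(I-\lambda A_i)\bp_{i-1}$ with $\bp_0=\be_0$.

\smallskip\noindent\textbf{The initial error:}
Since $\bp_i$ is independent of $A_{i+1}$, \eqref{eq:contraction} gives $\lambda\E\|\bp_i\|_H^2\le\E\|\bp_i\|^2-\E\|\bp_{i+1}\|^2$. By convexity and telescoping,
\begin{equation}\label{eq:initial}
\E\|\bar\bp\|_H^2\le\frac1{n+1}\sum_{i=0}^n\E\|\bp_i\|_H^2\le\frac{\|\be_0\|^2}{\lambda(n+1)}.
\end{equation}

\smallskip\noindent\textbf{The noise in one iterate:}
We show by induction on $i$ that
\begin{equation}\label{eq:noise}
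\E[(\bh^\top\bq_i)^2]\le\lambda\sigma^2\|\bh\|^2\qquad\text{for every }\bh\in\mathbb R^d.
\end{equation}
This is clear for $i=0$. For $i\ge1$, write $\bh^\top\bq_i=((I-\lambda A_i)\bh)^\top\bq_{i-1}+\lambda\bh^\top\bxi_i$, and condition on $(A_i,\bxi_i)$. The vector $\bq_{i-1}$ is independent of this pair and has mean zero, so the cross term in the square vanishes. Applying the induction hypothesis to $(I-\lambda A_i)\bh$, and then \eqref{eq:contraction}, we get
\[
\E[(\bh^\top\bq_i)^2]\le\lambda\sigma^2\,\E\|(I-\lambda A_i)\bh\|^2+\lambda^2\sigma^2\|\bh\|_H^2\le\lambda\sigma^2\|\bh\|^2.
\]

\smallskip\noindent\textbf{The noise in the average:}
Let $\bh$ be a unit eigenvector of $H$ with eigenvalue $\gamma>0$. Put $X_i:=\bh^\top\bq_i$ and $r:=1-\lambda\gamma$, noting that $r\ge0$ by \eqref{eq:contraction}. Given the first $i-1$ pairs, $X_i$ has mean $rX_{i-1}$. Hence, for $j\le i$, \eqref{eq:noise} gives $\E[X_iX_j]=r^{i-j}\E[X_j^2]\le\lambda\sigma^2r^{i-j}$. It follows that
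\[
\gamma\,\E[\bar X^2]\le\frac{2\gamma\lambda\sigma^2}{n+1}\sum_{k\ge0}r^k=\frac{2\sigma^2}{n+1}.
\]
Summing over an orthonormal eigenbasis of $H$, in which zero eigenvalues contribute nothing, yields $\E\|\bar\bq\|_H^2\le2\sigma^2d/(n+1)$. Together with \eqref{eq:initial} and $\|\bar\be\|_H^2\le2\|\bar\bp\|_H^2+2\|\bar\bq\|_H^2$, this proves the proposition.
\end{proof}

\section{Drift-Diffusion Models}\label{sec:ddm}

Suppose that the drift is linear, $v(\bx,\by;\bw)=\bu^\top\bw$, and let $\Sigma:=\E[\bu\bu^\top]$. Then $\|\bw-\bw^*\|_\Sigma^2$ is the mean squared error of the drift that $\bw$ predicts. Stochastic gradient descent on the loss \eqref{eq:loss} takes the form
\begin{equation}\label{eq:sgd}
\hat\bw_i=\hat\bw_{i-1}-\frac\lambda b\left(\frac{t_i}{b}\,\bu_i^\top\hat\bw_{i-1}-z_i\right)\bu_i.
\end{equation}
The following is the main theorem, which we prove in Section~\ref{sec:proof-linear}.

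\begin{theorem}\label{thm:linear}
In the DDM \eqref{eq:ddm} with linear drift, run \eqref{eq:sgd} from any fixed $\hat\bw_0$ with $\lambda=1/(8D^2)$. The average $\bar\bw:=\frac1{n+1}\sum_{i=0}^n\hat\bw_i$ satisfies
\[
\E\|\bar\bw-\bw^*\|_\Sigma^2\le\frac8{n+1}\sqrt{1+b^2D^2\|\bw^*\|^2}\left(\frac d{2b^2}+2D^2\|\hat\bw_0-\bw^*\|^2\right).
\]
\end{theorem}

Theorem~1 of EFJ is this bound with $d/b^2$ in place of $d/(2b^2)$.

\begin{remark}
The update displayed in EFJ's statement has $t_i$ where \eqref{eq:sgd} has $t_i/b$. The two agree when $b=1$. In general, \eqref{eq:sgd} is the gradient step for their loss and the recursion that their proof analyzes, so we read the display as a misprint. The correction is necessary. By Lemma~\ref{lem:ddm}(b) and rescaling, the increment of the displayed rule has mean zero at $\bw^*/b$. If that rule is started there, every iterate has mean $\bw^*/b$, and the expected error is at least $(1-1/b)^2\|\bw^*\|_\Sigma^2$ for all $n$.
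\end{remark}

\subsection{Nonlinear Drifts}\label{sec:nonlinear}

For a general family of drifts, EFJ bound the generalization error in terms of the Rademacher complexity
\[
\mathcal R_n:=\frac1n\,\E_{\bm\omega}\left[\sup_{\bw\in\mathcal W}\sum_{i=1}^n\omega_i\,v(\bx_i,\by_i;\bw)\right],
\]
where the $\omega_i$ are independent uniform signs. Their proof bounds the largest response time using stochastic dominance, the Taylor coefficients of a Laplace transform, and estimates for the Euler numbers. The geometric tail in Lemma~\ref{lem:ddm} replaces all three.

\begin{theorem}\label{thm:nonlinear}
In the DDM \eqref{eq:ddm}, suppose that $|v(\bx,\by;\bw)|\le K$ for all $\bx$, $\by$, and $\bw$. Then
\[
\E\left[\sup_{\bw\in\mathcal W}\big(\cL(\bw)-\hat\cL(\bw)\big)\right]\le\Delta_n:=2\left(\frac1b+K(5+4\log n)\right)\E[\mathcal R_n].
\]
Consequently, any estimator $\hat\bw\in\mathcal W$ with $\E[\hat\cL(\hat\bw)-\inf_{\mathcal W}\hat\cL]\le\mathrm{Err}$ satisfies $\E[\cL(\hat\bw)-\cL(\bw^*)]\le\mathrm{Err}+\Delta_n$.
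\end{theorem}

For $n\ge2$ we have $5+4\log n\le12\log n$, so this is Theorem~2 of EFJ with $C=12$.\footnote{Their form of the bound, with $C\log n$, presupposes $n\ge2$. Take $n=b=1$, true drift $0$, and the family consisting of the constant drifts $0$ and $K$. For large $K$ the left-hand side is of order $K^2$, while $\mathcal R_1=K/2$.} The proof is in Section~\ref{sec:proof-further}.

\subsection{Random Starting Points}\label{sec:extended}

In the extended DDM, the process \eqref{eq:ddm} is shifted by a starting point $\zeta\in(-b,b)$, which has mean zero and is independent of $B$ and of the alternatives. Choice and response time need no longer be independent. Since our proof does not use their independence, it carries over.

\begin{proposition}\label{prop:extended}
Consider the extended DDM with linear drift. Let $\rho:=\E[\zeta^2]/b^2<1$ and $\kappa:=(1+2bD\|\bw^*\|)/(1-\rho)$. The estimator of Theorem~\ref{thm:linear} satisfies
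\[
\E\|\bar\bw-\bw^*\|_\Sigma^2\le\frac{8\kappa}{n+1}\left(\frac{(1+\rho\kappa)d}{2b^2}+2D^2\|\hat\bw_0-\bw^*\|^2\right).
\]
\end{proposition}

The estimator requires no knowledge of the distribution of $\zeta$. The proof is in Section~\ref{sec:proof-further}.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:linear}}\label{sec:proof-linear}

We may assume that $b=1$. Indeed, $W_{b^2s}/b$ is a DDM with boundary $1$, parameter $b\bw^*$, response time $t/b^2$, and choice $z$. The vectors $b\hat\bw_i$ follow \eqref{eq:sgd} for this rescaled model, and the bound for that model, divided by $b^2$, is the bound claimed.

We use Wald's identities in the following form \citep[Theorems 2.44 and 2.48]{MP}: if $T$ is a stopping time of a standard Brownian motion $B$ and $\E[T]<\infty$, then $\E[B_T]=0$ and $\E[B_T^2]=\E[T]$.

\begin{lemma}\label{lem:ddm}
For $b=1$ and any fixed drift $v\in\mathbb R$:
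\begin{itemize}
\item[(a)] $\Prob(t>k)\le(3/4)^k$ for every integer $k\ge0$, and $\E[t^2]\le8\,\E[t]<\infty$;
\item[(b)] $\E[z-vt]=0$ and $\E[(z-vt)^2]=\E[t]$;
\item[(c)] $\E[t]\ge(1+v^2)^{-1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Given the path up to time $s$, the variable $W_{s+1}$ is normal with variance $1$. It therefore lies in $(-1,1)$ with probability at most $\Prob(|N(0,1)|<1)=0.68\ldots<3/4$. Hence
\[
\Prob(t>s+1)\le\tfrac34\,\Prob(t>s)\qquad\text{for all }s\ge0.
\]
Iterating gives the tail bound, so all moments of $t$ are finite. Multiplying instead by $2s$ and integrating over $s\ge0$ gives $\E[(t-1)_+^2]\le\frac34\E[t^2]$. Since $(t-1)_+^2\ge t^2-2t$, we obtain $\E[t^2]\le8\E[t]$.

(b) We have $z-vt=B_t$, so these are Wald's identities.

(c) If $v=0$, then (b) gives $\E[t]=1$. Otherwise, the martingale $e^{-2vW_s}=e^{-2vB_s-2v^2s}$ is bounded up to time $t$. Optional stopping gives $1=\E[e^{-2vz}]=\cosh2v-\E[z]\sinh2v$, that is, $\E[z]=\tanh v$. By (b), $\E[t]=(\tanh v)/v$, and so $\E[t]^{-2}=v^2+v^2/\sinh^2v\le v^2+1$.
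\end{proof}

Now let $v=\bu^\top\bw^*$. By \eqref{eq:sgd}, the errors $\be_i:=\hat\bw_i-\bw^*$ follow the recursion of Proposition~\ref{prop:averaging} with
\[
A=t\,\bu\bu^\top,\qquad\bxi=(z-vt)\,\bu,\qquad H=\E[t\,\bu\bu^\top].
\]
Apply Lemma~\ref{lem:ddm} conditionally on the alternatives. Part (b) gives $\E[\bxi]=0$ and $\E[\bxi\bxi^\top]=H$. Part (a) gives $\E[A^2]=\E[t^2\|\bu\|^2\bu\bu^\top]\preceq8D^2H$. Thus Assumption~\ref{ass:moments} holds with $\sigma=1$ and $\lambda=1/(8D^2)$, and
\[
\E\|\bar\bw-\bw^*\|_H^2\le\frac{4d+16D^2\|\hat\bw_0-\bw^*\|^2}{n+1}.
\]
Finally, part (c) and $|v|\le D\|\bw^*\|$ give $\Sigma\preceq\sqrt{1+D^2\|\bw^*\|^2}\,H$. The theorem follows. \qed

\subsection{Proofs From Sections~\ref{sec:nonlinear} and~\ref{sec:extended}}\label{sec:proof-further}

\subsubsection*{Proof of Theorem~\ref{thm:nonlinear}}

Like EFJ, we begin with two standard facts \citep[Lemmas 26.2 and 26.9]{SSBD}. First, for i.i.d.\ data, $\E[\sup(\cL-\hat\cL)]$ is at most twice the expected Rademacher complexity of the losses. Second, applying an $L$-Lipschitz function to each coordinate multiplies a Rademacher complexity by at most $L$.

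The $i$-th loss is obtained from the drift through the function $a\mapsto t_ia^2/(2b^2)-z_ia/b$. On $[-K,K]$, this function is Lipschitz with constant $1/b+KM$, where $M:=\max_it_i/b^2$. Therefore,
\[
\E\big[\sup(\cL-\hat\cL)\big]\le2\,\E\big[(1/b+KM)\,\mathcal R_n\big].
\]
The quantity $\mathcal R_n$ is nonnegative and depends only on the alternatives. Conditionally on these, Lemma~\ref{lem:ddm}(a), rescaled as above, and a union bound show that the mean of $M$ is at most
\[
\sum_{k\ge0}\min\{1,n(3/4)^k\}\le\left\lceil\frac{\log n}{\log(4/3)}\right\rceil+4\le5+4\log n.
\]
This proves the first claim. Since $\E[\hat\cL(\bw^*)]=\cL(\bw^*)$, we also have
\[
\E[\cL(\hat\bw)-\cL(\bw^*)]=\E[\cL(\hat\bw)-\hat\cL(\hat\bw)]+\E[\hat\cL(\hat\bw)-\hat\cL(\bw^*)]\le\Delta_n+\mathrm{Err}.\tag*{$\square$}
\]

\subsubsection*{Proof of Proposition~\ref{prop:extended}}

Rescale to $b=1$, which leaves $\rho$ and $\kappa$ unchanged. Condition on the alternatives and put $m:=\E[t]$. Lemma~\ref{lem:ddm}(a) still holds, because its proof does not refer to the starting point. Now $z-vt=\zeta+B_t$, so Wald's identities, applied conditionally on $\zeta$, give $\E[z-vt]=0$ and $\E[(z-vt)^2]=\rho+m$. Hence
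\[
1=\E|z|\le\sqrt{\rho+m}+|v|\,m\le\frac{1+\rho+m}2+|v|\,m.
\]
It follows that $m\ge(1-\rho)/(1+2|v|)\ge1/\kappa$, and thus $\rho+m\le(1+\rho\kappa)m$. With $A$, $\bxi$, and $H$ as in Section~\ref{sec:proof-linear}, Assumption~\ref{ass:moments} therefore holds with $\sigma^2=1+\rho\kappa$ and $\lambda=1/(8D^2)$, and $\Sigma\preceq\kappa H$. Proposition~\ref{prop:averaging} gives the bound. \qed

\begin{thebibliography}{99}

\bibitem[Bach and Moulines(2013)]{BM}
F.~Bach and E.~Moulines.
Non-strongly-convex smooth stochastic approximation with convergence rate $O(1/n)$.
In \emph{Advances in Neural Information Processing Systems}, 2013. arXiv:1306.2119.

\bibitem[Echenique et~al.(2025)]{EFJ}
F.~Echenique, A.~Fallah, and M.~I. Jordan.
A general framework for estimating preferences using response time data.
arXiv:2507.20403, 2025.

\bibitem[Echenique et~al.(2026)]{EFHJ}
F.~Echenique, A.~Fallah, B.~Huang, and M.~I. Jordan.
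Response time enhances alignment with heterogeneous preferences.
arXiv:2605.06987, 2026.

\bibitem[Ge et~al.(2019)]{Ge}
R.~Ge, S.~M. Kakade, R.~Kidambi, and P.~Netrapalli.
The step decay schedule: A near optimal, geometrically decaying learning rate procedure for least squares.
In \emph{Advances in Neural Information Processing Systems}, 2019. arXiv:1904.12838.

\bibitem[Jain et~al.(2017)]{Jain}
P.~Jain, S.~M. Kakade, R.~Kidambi, P.~Netrapalli, V.~K. Pillutla, and A.~Sidford.
A Markov chain theory approach to characterizing the minimax optimality of stochastic gradient descent (for least squares).
arXiv:1710.09430, 2017.

\bibitem[Li et~al.(2024)]{Li}
S.~Li, Y.~Zhang, Z.~Ren, C.~Liang, N.~Li, and J.~A. Shah.
Enhancing preference-based linear bandits via human response time.
arXiv:2409.05798, 2024.

\bibitem[Meterez et~al.(2025)]{Meterez}
A.~Meterez, D.~Morwani, C.-A. Oncescu, J.~Wu, C.~Pehlevan, and S.~Kakade.
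A simplified analysis of SGD for linear regression with weight averaging.
arXiv:2506.15535, 2025.

\bibitem[M\"orters and Peres(2010)]{MP}
P.~M\"orters and Y.~Peres.
\emph{Brownian Motion}.
Cambridge University Press, 2010.

\bibitem[Sawarni et~al.(2025)]{Sawarni}
A.~Sawarni, S.~Sarmasarkar, and V.~Syrgkanis.
Preference learning with response time: Robust losses and guarantees.
arXiv:2505.22820, 2025.

\bibitem[Shalev-Shwartz and Ben-David(2014)]{SSBD}
S.~Shalev-Shwartz and S.~Ben-David.
\emph{Understanding Machine Learning: From Theory to Algorithms}.
Cambridge University Press, 2014.

\bibitem[Srivastava et~al.(2015)]{Srivastava}
V.~Srivastava, S.~F. Feng, J.~D. Cohen, N.~E. Leonard, and A.~Shenhav.
A martingale analysis of first passage times of time-dependent Wiener diffusion models.
arXiv:1508.03373, 2015.

\bibitem[Stein(1946)]{Stein}
C.~Stein.
A note on cumulative sums.
\emph{Annals of Mathematical Statistics}, 17(4):498--499, 1946.

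\bibitem[Wald(1944)]{Wald}
A.~Wald.
On cumulative sums of random variables.
\emph{Annals of Mathematical Statistics}, 15(3):283--296, 1944.

\end{thebibliography}

\end{document}
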